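\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,paralist}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}
\newtheorem{example}{Example}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\decprob}[3]{\begin{center}\begin{minipage}{0.92\linewidth}
\textsc{#1}\\ \textbf{Input:} #2\\ \textbf{Question:} #3\end{minipage}\end{center}}
\newcommand{\myparagraph}[1]{\par\smallskip\noindent\underline{\emph{#1}}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\blue}{\mathrm{blue}}

\title{On (Coalitional) Exchange-Stable Matching with\\ Euclidean Preferences and Few Lists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A matching is \emph{exchange-stable} if no two agents gain by trading their partners, and \emph{coalitional exchange-stable} if no group of agents does. Chen, Chmurovic, Jogl, and Sorge~[SAGT, 2021] proved that deciding the existence of a coalitional exchange-stable matching is NP-complete for complete and strict preferences. They asked whether single-peaked or single-crossing preferences make the problem tractable.

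We show that the marriage problem stays NP-complete if the preferences are simultaneously 1-Euclidean (hence single-peaked and single-crossing), single-dipped, and group-separable, and one side uses only \emph{two} different preference lists. If the two sides use $k$ and $\ell$ lists, then the problem is solvable in $n^{O(k\ell)}$ time. Under the Exponential Time Hypothesis this exponent is optimal up to a constant factor, even for 1-Euclidean preferences. For both stability concepts, and for both marriage and roommates, we determine for every bound on the number of lists whether the problem is polynomial-time solvable, assuming $\mathrm{FPT}\neq\mathrm{W[1]}$.
\end{abstract}

\section{Introduction}\label{sec:intro}

In many matching markets, two agents who would like to be together cannot simply leave their partners. Two students who want to share a room, for instance, need a room to move into. What the agents can always do is trade places. This led Alcalde~\cite{Alcalde} to call a matching \emph{exchange-stable} if no two agents each prefer the partner of the other. Ruling out profitable trades along cycles of every length gives \emph{coalitional exchange-stability}.

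Such matchings need not exist, and their existence is hard to decide. For complete and strict preferences, Cechl\'arov\'a and Manlove~\cite{CM} proved NP-completeness of \textsc{Exchange-Stable Marriage} (ESM) and \textsc{Roommates} (ESR). Chen, Chmurovic, Jogl, and Sorge~\cite{CCJS} did the same for the coalitional versions, CESM and CESR. They left open whether these problems become tractable on restricted preference domains, such as the single-peaked or the single-crossing one.

\paragraph{Our contributions.}
We answer this question negatively. CESM and ESM are NP-complete even if the preferences are at the same time 1-Euclidean, single-peaked, single-crossing, single-dipped, and group-separable, and the women use only two different lists (Theorem~\ref{thm:main}). CESR and ESR are NP-complete for 1-Euclidean preferences (Corollary~\ref{cor:roommates}). The reduction rests on a simple \emph{shell-gadget} and is independent of the switch-gadget of~\cite{CCJS}.

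The restriction on the number of lists cannot be tightened on either side. If the women share one list, then a coalitional exchange-stable matching always exists. If the men use $k$ lists and the women use $\ell$, then CESM is solvable in $n^{O(k\ell)}$ time; likewise, CESR with $k$ lists is solvable in $n^{O(k^2)}$ time (Theorem~\ref{thm:xp}). Under the Exponential Time Hypothesis (ETH), both exponents are optimal up to a constant factor, already for 1-Euclidean preferences (Theorem~\ref{thm:eth}).

For marriage, the two stability concepts coincide on each of the above domains. Outside these domains, pairwise stability turns out to be the harder one. ESR is polynomial-time solvable for two lists and NP-complete for three, and ESM is NP-complete for four lists against two (Theorems~\ref{thm:esr2} and~\ref{thm:npfew}). For three lists against two, ESM has no polynomial-time algorithm unless $\mathrm{FPT}=\mathrm{W[1]}$ (Theorem~\ref{thm:three}). Table~\ref{tab} shows the resulting classification.

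\begin{table}[t]\centering\small
\begin{tabular}{llll}\toprule
 & Number of lists & Coalitional exchange-stability & Exchange-stability\\\midrule
Marriage & $\ell=1$ & always exists & always exists\\
($k\ge \ell$) & $k=\ell=2$ & P & P\\
 & $k=3$, $\ell\ge2$ & P & not in P unless $\mathrm{FPT}=\mathrm{W[1]}$\\
 & $k\ge4$ fixed, $\ell\ge 2$ & P, time $n^{\Theta(k\ell)}$ & NP-complete\\
 & $k$ unbounded, $\ell\ge 2$ & NP-complete & NP-complete\\\midrule
Roommates & $k\le2$ & P & P\\
 & $k\ge3$ fixed & P, time $n^{\Theta(k^2)}$ & NP-complete\\
 & $k$ unbounded & NP-complete~\cite{CCJS} & NP-complete~\cite{CM}\\\bottomrule
\end{tabular}
\caption{Complete and strict preferences. The lower bounds on the exponents assume the ETH. We prove all lower bounds in the coalitional column for 1-Euclidean preferences.}\label{tab}
\end{table}

\paragraph{Related work.}
Alcalde~\cite{Alcalde} and Abizada~\cite{Abizada} gave conditions on the preferences under which exchange-stable matchings exist. Chen et al.~\cite{CCJS} also bounded the \emph{length} of the lists and located the threshold for hardness at three. We are not aware of earlier hardness results for our four problems on the domains above or with a bounded \emph{number} of lists.

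For classical stability, Bredereck et al.~\cite{BCFN} studied single-peaked and single-crossing preferences, and Irving et al.~\cite{IMS} studied master lists. Meeks and Rastegari~\cite{MR} parameterized by agent types. In their basic model, agents of one type also look the same to everybody else, which we do not assume.

Two of our tools come from the allocation of objects. First, efficiency with respect to pairwise swaps implies Pareto-efficiency for single-peaked~\cite{DBCM} and for single-dipped preferences~\cite{Mandal}; these are two of the cases of Lemma~\ref{lem:pairs}. Second, Pareto-efficient allocations are the outcomes of serial dictatorship~\cite{AS}, and picking sequences with few lists can be searched by keeping one pointer per list. Xiao and Ling~\cite{XL} and Flammini and Gilbert~\cite{FG} used dynamic programs of this kind for manipulation problems.

\paragraph{Organization.}
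Section~\ref{sec:defi} fixes the notation and restates stability in terms of colorings. Section~\ref{sec:main} contains the main theorem. Section~\ref{sec:alg} gives the algorithms and the matching lower bound. Section~\ref{sec:pairs} treats pairwise stability with three or four lists.

\section{Basic Definitions and Observations}\label{sec:defi}

Let $[t]=\{1,\dots,t\}$. All preferences are complete and strict. A \emph{bipartite profile} has a set $U$ of $n$ men and a set $W$ of $n$ women, and each agent $x$ has a linear order $\succ_x$ on the opposite side, the \emph{list} of $x$. A \emph{roommates profile} has a set $V$ of $2n$ agents, each with a linear order on~$V$. As in~\cite{BCFN}, such a list contains its owner. This entry plays no role in matchings, but it allows agents to share a list.

We number the lists (of each side) and call the number of the list of $x$ the \emph{type} $t(x)$. We write $\succ_i$ for list $i$. A \emph{$(k,\ell)$-profile} is a bipartite profile with at most $k$ types of men and at most $\ell$ types of women. A \emph{$k$-profile} is a roommates profile with at most $k$ types.

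\paragraph{(Coalitional) exchange-stable matchings.}
Exchange-stable matchings are maximal~\cite[Lemma~1]{CCJS}, and hence perfect in our setting. So by a \emph{matching} $M$ we always mean a perfect one, and $M(x)$ is the partner of $x$. Agent $x$ \emph{envies} $y$ if $M(y)\neq x$ and $M(y)\succ_x M(x)$. In a bipartite profile this can only happen within a side. A directed cycle of the envy relation is an \emph{exchange-blocking coalition} (ebc), and one of length two is an \emph{exchange-blocking pair} (ebp). A matching without an ebp is \emph{exchange-stable}; one without an ebc is \emph{coalitional exchange-stable}.

\paragraph{Preference domains.}
We refer to~\cite{ELP} for background. A family of lists on a set $X$ is
\begin{compactitem}[--]
\item \emph{1-Euclidean} if the elements of $X$ have positions and the lists have ideal points on the real line such that each list sorts $X$ by strictly increasing distance from its ideal point;
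\item \emph{single-peaked} if there is a linear order of $X$, the \emph{axis}, in which every prefix of every list is an interval, and \emph{single-dipped} if the reversed lists are single-peaked;
\item \emph{single-crossing} if the lists can be arranged in a sequence along which the relative order of any two elements changes at most once;
\item \emph{group-separable} if each $Y\subseteq X$ with $|Y|\ge 2$ splits into nonempty sets $A$ and $B$ such that each list ranks all of $A$ above all of $B$ or all of $B$ above all of $A$.
\end{compactitem}
A 1-Euclidean family is single-peaked and single-crossing. A bipartite profile has one of these properties if the lists of the men and the lists of the women both have it. Note that the ideal point of an agent need not be its own position. If the two always coincide, on one common line, then repeatedly matching a closest admissible pair gives a coalitional exchange-stable matching.

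\begin{example}
Let the men be $x\colon a\succ b$ and $y\colon b\succ a$, and let the women be $a\colon y\succ x$ and $b\colon x\succ y$. This $(2,2)$-profile lies in all of the above domains. The women block $\{\{x,a\},\{y,b\}\}$ and the men block the other matching.
\end{example}

\begin{lemma}\label{lem:pairs}
Suppose that each side of a bipartite profile has at most two lists or is single-peaked, single-dipped, single-crossing, or group-separable. Then every exchange-stable matching is coalitional exchange-stable.
\end{lemma}
\begin{proof}
Suppose that a shortest ebc $(x_0,\dots,x_{r-1})$ of $M$ has $r\ge3$. Put $a_i=M(x_i)$, with indices modulo~$r$, and restrict all lists to $\{a_0,\dots,a_{r-1}\}$. A shortest cycle has no chord, so the list of $x_i$ starts with $a_{i+1}\succ a_i$. Thus there are at least three different first choices, which is impossible for two lists and for single-dipped lists. On a single-peaked axis each $a_i$ would be next to both $a_{i-1}$ and $a_{i+1}$, which fails for the leftmost one. For a group-separable split $(A,B)$ there is an $i$ with $a_{i+1}\in A$ and $a_i\in B$, so $|A|=1$. Likewise $|B|=1$, contradicting $r\ge3$.

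Finally, consider $x_{i-1},x_i,x_{i+1}$ in a single-crossing sequence. Among the three, only $x_{i-1}$ prefers $a_i$ to $a_{i+1}$, and only $x_{i+1}$ prefers $a_{i+2}$ to $a_i$. So $x_i$ is the middle one. This cannot hold for all~$i$.
\end{proof}

\paragraph{Colorings.}
Given some numbered lists on a set $X$, a \emph{coloring} $\chi$ assigns to each $a\in X$ the number of a list. Two elements $a,b$ \emph{clash} if $b\succ_{\chi(a)}a$ and $a\succ_{\chi(b)}b$. Elements of equal color never clash. A matching $M$ \emph{induces} the coloring $\chi(a)=t(M(a))$ on $V$, or on each of $U$ and $W$. The \emph{count matrix} of a coloring records, for all $i$ and $j$, the number of agents of type~$i$ and color~$j$. A pair $\{a,b\}$ is \emph{compatible} if $\chi(a)=t(b)$ and $\chi(b)=t(a)$.

\begin{observation}\label{obs:color}\leavevmode
\begin{compactenum}[(i)]
\item A matching is exchange-stable if and only if, in the induced coloring, any two agents that clash are partners. In the bipartite case this means that there is no clash.
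\item A coloring of $U$ and a coloring of $W$ are induced by a common matching if and only if their count matrices are transposes of each other.
\item A coloring of $V$ is induced by a matching if and only if its count matrix is symmetric with even diagonal. In that case the matching can be chosen to contain any given disjoint compatible pairs.
\end{compactenum}
\end{observation}
\begin{proof}
By definition, $(M(a),M(b))$ is an ebp exactly if $a$ and $b$ clash and $\{a,b\}\notin M$. A matching induces a given coloring exactly if it pairs the agents of type $i$ and color $j$ with those of type $j$ and color $i$, in an arbitrary way.
\end{proof}

\paragraph{Central problem definitions.}
We study the following problem and three variants.
\decprob{Coalitional Exchange-Stable Marriage (CESM)}{A bipartite profile.}{Is there a coalitional exchange-stable matching?}
CESR takes a roommates profile instead. ESM and ESR ask for an exchange-stable matching. All four problems are in NP, since one only has to inspect the envy relation.

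\section{(Coalitional) Exchange-Stability is NP-complete on a Line}\label{sec:main}

We reduce from the following problem. It is NP-hard because it contains \textsc{Exact Cover by 3-Sets}~\cite{GJ79}.
\decprob{Vector Subset Sum}{Vectors $z_1,\dots,z_q,\tau\in\mathbb{Z}_{\ge0}^d$, encoded in unary.}{Is there a set $S\subseteq[q]$ with $\sum_{s\in S}z_s=\tau$?}
Both sides of our profile will be made of a single kind of gadget.

\begin{definition}
A \emph{shell} consists of two linearly ordered, possibly empty, blocks $L$ and $R$ and a \emph{threshold} $\theta\in\mathbb{Z}+\frac12$. Let $X$ be partitioned into a sequence of shells $(L_s,R_s,\theta_s)$. For an integer~$i$, list $i$ ranks the shells in the order of the sequence. Within shell $s$ it ranks $R_s$ above $L_s$ if $i>\theta_s$, and $L_s$ above $R_s$ otherwise. Within a block it follows the order of the block. A finite set of such lists is a \emph{shell family}. Under a coloring, an element is \emph{high} if its color exceeds the threshold of its shell.
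\end{definition}

\begin{lemma}\label{lem:shell}\leavevmode
\begin{compactenum}[(i)]
\item Every shell family is 1-Euclidean, single-dipped, and group-separable.
\item A coloring has no clash if and only if the following holds for each shell: if some element of $L_s$ is high, then all elements of $R_s$ are high.
\end{compactenum}
\end{lemma}
\begin{proof}
Number the shells $1,2,\dots$ and choose $D>2|i-\theta_s|+1$ for all lists $i$ and shells $s$. Give each $a\in X$ a number $\varepsilon_a\in(0,\frac12)$, increasing along each block. Place $a\in R_s$ at $\theta_s+sD+\varepsilon_a$ and $a\in L_s$ at $\theta_s-sD-\varepsilon_a$. The distance of $a$ from the point $i$ is $sD-(i-\theta_s)+\varepsilon_a$ in the first case and $sD+(i-\theta_s)+\varepsilon_a$ in the second. Hence the ideal point $i$ yields list $i$.

The reversed lists again form a shell family: reverse the sequence and all blocks, and swap $L_s$ with $R_s$. So they are single-peaked. For group-separability, consider a set $Y$. If it meets several shells, split off its part in the first one. Otherwise, if it meets two blocks, split it along the blocks. Otherwise, split off its first element.

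For (ii), the lists can disagree on two elements only if one of them, say $a$, is in some $L_s$ and the other, say $b$, is in $R_s$. These clash exactly if $a$ is high and $b$ is not.
\end{proof}

\begin{theorem}\label{thm:main}
CESM and ESM are NP-complete, even if the women have only two different lists and the profile is simultaneously 1-Euclidean, single-peaked, single-crossing, single-dipped, and group-separable.
\end{theorem}
\begin{proof}
Let $z_1,\dots,z_q,\tau$ be an instance of \textsc{Vector Subset Sum}, and put $m=2\sum_{c\in[d]}\tau[c]$. The men will have types in $C=\{\pm1,\dots,\pm d\}$ and the women will have types $0$ and $1$. The idea is to add up the types of the partners of the women of type~$1$. Stability among the men makes this sum nonnegative, stability among the women makes it nonpositive, and equality encodes a solution.

\myparagraph{The men.}
The men form shells $0,1,\dots,q$, all with threshold $\frac12$. For $s\in[q]$ and $c\in[d]$, block $L_s$ contains $z_s[c]$ men of type $c$, and block $R_s$ contains $z_s[c]$ men of type $-c$. Block $R_0$ consists of $m+1$ men of type $-d$. Let $b$ be the number of men introduced so far. Block $L_0$ consists of $2d(b+1)+m-b$ men of type $d$.

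\myparagraph{The women.}
For each $c\in C$ there is a shell $(L'_c,R'_c,c-\frac12)$. Block $L'_c$ consists of $b+1$ women of type $0$, and block $R'_c$ consists of $\tau[|c|]$ women of type $1$. Thus there are $m$ women of type $1$, and $|U|=|W|=2d(b+1)+m$.

\myparagraph{The preference lists.}
An agent of type $i$ uses list $i$ for the shells of the opposite side. This gives a $(2d,2)$-profile of polynomial size. It has the required properties by Lemma~\ref{lem:shell}(i). By Lemma~\ref{lem:pairs}, it suffices to show that a solution $S$ exists if and only if an exchange-stable matching exists.

\smallskip
For the ``only if'' direction, the shells $s\in S$ together contain exactly $\tau[|c|]$ men of each type $c\in C$. Match these men to $R'_c$, and match the other agents arbitrarily. All women in the blocks $R'_c$ are high, and in each shell of men all members have the same color. By Lemma~\ref{lem:shell}(ii) there is no clash.

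For the ``if'' direction, let $M$ be exchange-stable. Let $A$ be the set of high men, that is, the $m$ partners of the women of type $1$. Since $|L'_c|>b$, some woman in $L'_c$ has her partner in $L_0$. She has color $d$ and is high. By Lemma~\ref{lem:shell}(ii), each woman in $R'_c$ has a partner of type at least $c$. Therefore
\begin{equation}\label{eq:sum}
\sum_{u\in A}t(u)\ \ge\ \sum_{c\in C}c\cdot\tau[|c|]\ =\ 0 .
\end{equation}
Now evaluate the left-hand side shell by shell. Since $|R_0|>|A|$, Lemma~\ref{lem:shell}(ii) gives $A\cap L_0=\emptyset$. If $A$ misses $L_s$, then shell $s$ contributes at most $0$, with equality only if $A$ misses the whole shell. If $A$ meets $L_s$, then $s\ge 1$ and $R_s\subseteq A$. The types in shell $s$ sum to $0$, so it contributes at most~$0$, with equality only if $A$ contains the whole shell.

Hence equality holds everywhere. So $A$ is the union of the shells in some set $S\subseteq[q]$, and by~\eqref{eq:sum} it contains exactly $\tau[c]$ men of each type $c\in[d]$. This means that $\sum_{s\in S}z_s=\tau$.
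\end{proof}

To pass to roommates, we put both sides on one line.

\begin{lemma}\label{lem:merge}
Every 1-Euclidean $(k,\ell)$-profile extends to a 1-Euclidean $(k+\ell)$-profile with the same exchange-stable and the same coalitional exchange-stable matchings.
\end{lemma}
\begin{proof}
Translate the positions of the men and the ideal points of the women far to the right, and let each agent rank all agents by distance. Then everybody prefers the opposite side to their own. If a matching pairs two men, then it also pairs two women, and one of these men forms an ebp with one of these women. In every other matching the envy relation is unchanged.
\end{proof}

\begin{corollary}\label{cor:roommates}
CESR and ESR are NP-complete, even for 1-Euclidean profiles.
\end{corollary}

\section{Algorithms for a Bounded Number of Lists}\label{sec:alg}

We first note that two lists in Theorem~\ref{thm:main} cannot be replaced by one.

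\begin{observation}
Every $(k,1)$-profile has a coalitional exchange-stable matching.
\end{observation}
\begin{proof}
Let the men, one after another, pick their favorite remaining woman. A man envies only earlier men. A woman envies only women whose partners are higher in the common list.
\end{proof}

In Section~\ref{sec:dp} we show that, unless $\mathrm{P}=\mathrm{NP}$, the lists of the men cannot be bounded in number either. In Section~\ref{sec:eth} we show that our running times are essentially optimal.

\subsection{Dynamic programming over picking sequences}\label{sec:dp}

\begin{theorem}\label{thm:xp}
CESM on $(k,\ell)$-profiles can be solved in $n^{O(k\ell)}$ time. CESR on $k$-profiles can be solved in $n^{O(k^2)}$ time.
\end{theorem}
\begin{proof}
We remove and color the agents one at a time. A \emph{pick} for list $i$ removes the first remaining agent of list $i$ and gives it color $i$. The envy relation of a matching $M$ is acyclic if and only if the agents can be ordered so that
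\begin{equation}\label{eq:order}
b\text{ comes before }a\text{ whenever }b\succ_{M(a)}a\text{ and }b\ne M(a).
\end{equation}

\myparagraph{Marriage.}
By~\eqref{eq:order}, there is no ebc of men exactly if the induced coloring of $W$ can be produced by picks. A \emph{state} consists of the set of removed women and their count matrix. The removed set is always a union of prefixes, one from each of the $k$ lists. So at most $(n+1)^{k+k\ell}$ states are reachable. A graph search finds the count matrices of all colorings of $W$ that picks can produce. We do the same for $U$. By Observation~\ref{obs:color}(ii), the answer is yes exactly if some matrix found for $W$ is the transpose of one found for $U$.

\myparagraph{Roommates.}
Now an agent may pass over itself, so we allow a second kind of step. Let $x$ and $a$ be the first and the second remaining agent of list $i$. Suppose that $t(x)=i$ and that neither of them is \emph{pending}; initially nobody is. A \emph{skip} removes $a$ with color $i$, \emph{declares} the pair $\{x,a\}$, and makes $x$ pending with promised color $t(a)$. A pending agent can only be removed by a pick for its promised color.

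A state now also stores the pending agents and their promised colors. A pending agent is the first remaining agent of its own list, so there is at most one per type. The removed and the pending agents together form a union of $k$ prefixes. Hence $n^{O(k^2)}$ states are reachable. We accept if we can remove all agents and end with a symmetric count matrix with even diagonal.

Suppose that we accept. The declared pairs are disjoint and compatible. By Observation~\ref{obs:color}(iii), they extend to a matching that induces the coloring. For this matching, the order of removal satisfies~\eqref{eq:order}.

Conversely, let $M$ be coalitional exchange-stable, and remove the agents in an order satisfying~\eqref{eq:order}. When it is the turn of $a$, the only remaining agent that can precede $a$ in the list of $x=M(a)$ is $x$ itself. If none does, we use a pick. Otherwise we use a skip. In this way only pairs of $M$ are declared, so all promises are kept. The skip is allowed because the partner of a pending agent has already been removed, whereas $x$ and $a$ both remain. We end with the coloring induced by $M$ and accept.
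\end{proof}

By Lemma~\ref{lem:pairs}, the first algorithm also solves ESM on each of our domains, and on all $(2,2)$-profiles. For roommates with two lists we use a variant.

\begin{theorem}\label{thm:esr2}
ESM on $(2,2)$-profiles and ESR on $2$-profiles can be solved in polynomial time.
\end{theorem}
\begin{proof}
Only ESR remains. We use picks and the following \emph{double step}. Let $y$ and $z$ be the first remaining agents of lists $1$ and $2$, and suppose that $t(y)=1$ and $t(z)=2$. Let $A_i$ be the set of remaining agents strictly between $y$ and $z$ in list $i$, and suppose that $A_1\cap A_2=\emptyset$. The step removes $A_1\cup\{z\}$ with color~$1$, removes $A_2\cup\{y\}$ with color~$2$, and declares the compatible pair $\{y,z\}$. The removed set is always a union of two prefixes, so there are polynomially many states. We accept as in Theorem~\ref{thm:xp}.

Agents removed in different steps do not clash, and the only clash within a double step is the declared pair. So by Observation~\ref{obs:color} an accepting run yields an exchange-stable matching.

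Conversely, let $\chi$ be induced by an exchange-stable matching. We show that some step always agrees with $\chi$. If no pick does, then $\chi(y)=2$ and $\chi(z)=1$. So $y$ and $z$ clash. They are therefore partners, and $t(y)=1$ and $t(z)=2$. An agent of $A_1$ with color $2$ would clash with $z$ without being its partner. Hence all of $A_1$ has color $1$, and likewise all of $A_2$ has color $2$. Thus the double step applies and agrees with $\chi$.
\end{proof}

\subsection{The exponents are optimal}\label{sec:eth}

By the Sparsification Lemma~\cite{IPZ} and the usual splitting of variables~\cite{Tovey}, the ETH implies the following. There is an $\varepsilon>0$ such that no $O(2^{\varepsilon N})$-time algorithm decides the satisfiability of CNF formulas with $N$ clauses in which each clause has at most three variables and each variable occurs in at most three clauses.

\begin{theorem}\label{thm:eth}
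Assuming the ETH, there are constants $c>0$ and $k_0$ with the following property. For all $k,\ell\ge2$ with $k\ell\ge k_0$, CESM on 1-Euclidean $(k,\ell)$-profiles cannot be solved in $O(n^{ck\ell})$ time. For all $k\ge k_0$, CESR on 1-Euclidean $k$-profiles cannot be solved in $O(n^{ck^2})$ time.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:merge}, the second statement follows from the first after adjusting the constants. Fix $k\ge\ell\ge2$; constants hidden by $O(\cdot)$ may depend on them. From a formula as above we build an equivalent instance with $n=O(N2^{CN/(k\ell)})$ in $O(n^C)$ time, where $C$ is an absolute constant. The theorem then follows by taking $c<\varepsilon/C$ and $k_0\ge C/c$.

We may assume that no clause is a tautology. Regard the variables $x$ as $0/1$-unknowns. For each clause $Q$, add a $0/1$-unknown $y_{Q,\sigma}$ for each of the at most seven assignments $\sigma$ to its variables that satisfy it. The formula is satisfiable if and only if the following system has a solution:
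\begin{equation}\label{eq:system}
1=\sum_{\sigma}y_{Q,\sigma}\quad\text{for each clause }Q,\qquad
x=\sum_{\sigma\colon\sigma(x)=1}y_{Q,\sigma}\quad\text{for each $Q$ and each variable $x$ of $Q$}.
\end{equation}
Every side has a value between $0$ and $7$. So we can \emph{merge} any $e$ of the equations into one equivalent equation by adding them with multipliers $1,8,\dots,8^{e-1}$.

Suppose first that $\ell\le4$. Substitute $x=1-\bar x$, so that each equation says that a sum of at most seven unknowns is $1$. Split the at most $4N$ equations evenly into $d=\lfloor k/2\rfloor$ groups and merge each group. This is an instance of \textsc{Vector Subset Sum} with $O(N)$ vectors and entries $O(8^{4N/d})$. The reduction of Theorem~\ref{thm:main} gives the desired profile. From now on let $\ell\ge5$, and put $a=\lfloor k/4\rfloor$ and $b=\lfloor(\ell-1)/4\rfloor$.

\myparagraph{A grid of inequalities.}
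Distribute the variables evenly over $a$ \emph{rows}. Each row then meets at most $3\lceil 3N/a\rceil$ clauses. Group the clauses by the set of rows they meet, and distribute each group evenly over $b$ \emph{columns}. A given row meets at most $9N/(ab)+O(1)$ clauses of a given column. The unknowns $y_{Q,\sigma}$ belong to the column of $Q$.

Assign each equation of~\eqref{eq:system} to a cell in the column of $Q$. For the second kind take the row of~$x$, and for the first kind take any row that $Q$ meets. Replace the constant $1$ by a new unknown~$o$ of that row, which is required to be $1$. Merging the equations of cell $(i,j)$ gives one equation $A_{ij}=B_{ij}$. Here $A_{ij}$ is a linear form in the unknowns of row $i$, $B_{ij}$ is a linear form in those of column $j$, and the coefficients are nonnegative integers of size $O(8^{36N/(ab)})$.

Now take two copies of each row and of each column, each copy with its own unknowns. Replace $A_{ij}=B_{ij}$ by
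\begin{equation}\label{eq:cycle}
A^{1}_{ij}\le B^{1}_{ij},\qquad B^{1}_{ij}\le A^{2}_{ij},\qquad A^{2}_{ij}\le B^{2}_{ij},\qquad B^{2}_{ij}\le A^{1}_{ij},
\end{equation}
where superscripts name the copies. We obtain a $2a\times2b$ grid with one inequality per cell. In any solution, all four inequalities in~\eqref{eq:cycle} are tight.

\myparagraph{The agents.}
Each agent belongs to a cell and is \emph{plus} or \emph{minus}. Each unknown $z$ has a shell $(L_z,R_z,\frac12)$. If $z$ has coefficient $\alpha$ in the inequality of a cell, we put $\alpha$ plus agents into that cell. They are women if $z$ is a row unknown, and men otherwise. They join $R_z$ if $z$ is on the smaller side of the inequality, and $L_z$ otherwise. For each of these plus agents we add a minus agent of the opposite side to the same cell. Finally we add one more column. Its cell in each row contains just a plus man and a plus woman, and she joins the block $L_o$ of that row. Every cell has equally many men and women.

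\myparagraph{The preference lists.}
The women of a row are partitioned into the shells of its unknowns and one further shell with threshold $\frac12$, whose block $L$ is empty and whose block $R$ holds the rest. The plus men of the row rank these women by list $1$, and the minus men by list $0$. Embed each row as in Lemma~\ref{lem:shell}. Translate the embeddings far apart on one line, so that no two distances from an ideal point are equal. This completes the lists of the men, and each man ranks the women of his own row first. Define the lists of the women in the same way from the columns. We obtain a 1-Euclidean $(4a,4b+1)$-profile of the claimed size.

\myparagraph{Correctness.}
Let $M$ be coalitional exchange-stable. Call a man \emph{displaced} if his partner is in another row. The row of a displaced man contains a woman whose partner is displaced, and he envies that partner. So displaced men would form an ebc, and there are none. The same holds for women and columns. Thus $M$ matches within cells.

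Set $z=1$ if some member of $L_z$ has a plus partner, and $z=0$ otherwise. Then each $o$ is $1$. If $z=1$, then all members of $R_z$ have plus partners by Lemma~\ref{lem:shell}(ii). So in each cell, the number of pairs of two plus agents is at least the smaller side and at most the larger side of the inequality. Hence \eqref{eq:cycle} holds, and \eqref{eq:system} has a solution.

Conversely, use a solution of~\eqref{eq:system} in both copies. In each cell of the $2a\times 2b$ grid, the unknowns of value $1$ have equally many plus men and plus women. Match these to each other, match the other plus agents to minus agents of the cell, and match the rest within the cell. In the additional column, match the two agents of each cell. Men envy only within their row and women only within their column. In the shell of each unknown, all members have the same color. So there is no clash, and by Lemma~\ref{lem:pairs} the matching is coalitional exchange-stable.
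\end{proof}

\section{Exchange-Stability with Three or Four Lists}\label{sec:pairs}

With three lists, a coloring without clashes need not come from picks, and Theorem~\ref{thm:xp} has no counterpart for pairwise stability. We will work with a set $X$ of \emph{items}, each of \emph{class} red or blue, and $k$ lists on $X$. \emph{Quotas} prescribe the number $q_{\gamma,c}$ of items of class $\gamma$ that get color $c$, where $\sum_c q_{\gamma,c}$ is the size of class $\gamma$.

\begin{lemma}\label{lem:quota}
From $X$, the lists, and the quotas, one can compute in polynomial time a $(k,2)$-profile that has an exchange-stable matching if and only if some coloring of $X$ without clashes meets the quotas.
\end{lemma}
\begin{proof}
Let $W=X$, where red women have type $0$ and blue women have type $1$. Create $q_{\gamma,c}$ men of type $c$ with label $\gamma$. The men form a single shell with threshold $\frac12$, where $L$ holds the red and $R$ the blue labels. If a matching violates some label, then by counting it violates a red one and a blue one. So by Lemma~\ref{lem:shell}(ii), no two men clash exactly if each man gets a woman of the class on his label. The colorings of $W$ induced by such matchings are precisely those that meet the quotas.
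\end{proof}

\subsection{The layer-gadget}

Let the items be partitioned into \emph{layers} $X_1,X_2,\dots$, and let each item $x$ have three \emph{keys} $x^-,x^0,x^+$ from a linearly ordered set. Ties between keys are always broken by one fixed order of the items. For $s\ge0$, the \emph{segment} $\sigma_s$ lists $X_{s-1}\cup X_s\cup X_{s+1}$ by increasing key, where missing layers are empty. It uses $x^+$ on $X_{s-1}$, $x^0$ on $X_s$, and $x^-$ on $X_{s+1}$. For $c\in[3]$, list $c$ is the concatenation of the segments $\sigma_s$ with $s\equiv c$, in order of \emph{decreasing}~$s$. All congruences are modulo $3$. Each item occurs exactly once in each list.

An item of $X_r$ with color $c\in[3]$ is \emph{active} if $c\equiv r$, \emph{idle} if $c\equiv r+1$, and \emph{wrong} if $c\equiv r-1$. If there is a fourth list, then an item of color $4$ is none of the three.

\begin{lemma}\label{lem:layer}\leavevmode
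\begin{compactenum}[(i)]
\item Two items, each active or idle, clash if and only if they can be named $x,y$ so that
\begin{compactitem}[--]
\item they are in the same layer, $x$ is active, $y$ is idle, $y^0<x^0$, and $x^+<y^+$; or
\item $x\in X_r$ and $y\in X_{r+1}$ are both active, $y^-<x^0$, and $x^+<y^0$.
\end{compactitem}
\item A wrong $x\in X_r$ clashes with each active $y\in X_{r+1}$ that has $x^+<y^0$.
\end{compactenum}
\end{lemma}
\begin{proof}
For (i), let $x\in X_r$ and $y\in X_{r'}$ with $r\le r'$. Suppose that $r'\ge r+2$, or that $r'=r+1$ and $y$ is idle. In the list of its color, $y$ then lies in a segment of index at least $r+2$, and so it precedes~$x$. Hence there is no clash. Otherwise, if the colors differ, they are congruent to $r$ and $r+1$. Both items lie in $\sigma_r$ and in $\sigma_{r+1}$, and the stated conditions are the definition of a clash.

For (ii), in the list of the color of $x$ we have $x\in\sigma_{r-1}$ and $y\in\sigma_{r+2}$, so $y$ precedes $x$. In $\sigma_{r+1}$, item $x$ precedes $y$.
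\end{proof}

We exclude wrong colors by counting. Each item will earn a \emph{score} in $\{0,1,2\}$ that depends only on its class and its color. Thus the quotas determine the total score.

Call the items introduced so far \emph{ordinary}. Suppose that there are $N$ of them, all in layers below $L$, where $L\equiv1$. Put $K=2(L+N+1)$. To each layer $r\in[L]$ we add a \emph{pin} $Z_r$. It consists of $K^3$ items if $r\equiv1$, of $K^2$ items if $r\equiv0$, and of $K$ items if $r\equiv2$. All keys of the items in $Z_r$ have one common value, which exceeds all keys of ordinary items and of lower pins. The items of $Z_r$ have a common class, to be chosen so that
\begin{equation}\label{eq:pin}
\parbox{0.85\linewidth}{an item of $Z_r$ scores strictly more when active than with any other color, except possibly with the wrong color if $r\not\equiv1$.}
\end{equation}
By Lemma~\ref{lem:layer}(i), an active pin item clashes with no active or idle item. Let $P$ be the total score of the pins when all their items are active.

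\begin{lemma}\label{lem:pin}
If a coloring has total score at least $P$ and each item clashes with at most one other item, then no ordinary item is wrong and the pins score at most $P$.
\end{lemma}
\begin{proof}
Compare the score of each pin item with its score when active, and the score of each ordinary item with $0$. In total, the gains are at least the losses, and no item gains more than~$2$. Say that $Z_r$ \emph{holds} if it has at least two active items. By Lemma~\ref{lem:layer}(ii), layer $r-1$ then has no wrong item.

By~\eqref{eq:pin}, the items of pins with $r\equiv1$ gain nothing. If such a pin did not hold, it would lose at least $K^3-1>2(LK^2+N)$, which is more than all other items can gain. So these pins hold.

Hence the pins with $r\equiv0$ have no wrong items and gain nothing. Since $K^2-1>2(LK+N)$, they hold as well. Then the pins with $r\equiv2$ gain nothing, and they hold since $K-1>2N$.
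\end{proof}

\subsection{Three lists against two}

\begin{theorem}\label{thm:three}
ESM on $(3,2)$-profiles cannot be solved in polynomial time unless $\mathrm{FPT}=\mathrm{W[1]}$.
\end{theorem}
\begin{proof}
Deciding whether a graph $H$ has a clique of size $h$ is W[1]-hard with respect to $h$~\cite{Cygan}. Let $V(H)=\{0,\dots,\nu-1\}$. We construct $f(h)\nu^{O(1)}$ instances, each of size $f(h)\nu^{O(1)}$ for a computable function $f$, such that $H$ has such a clique if and only if one of them is a yes-instance. As in reductions via \textsc{Grid Tiling}~\cite{Cygan}, vertices are passed along the rows and columns of a grid.

\myparagraph{Cells and nodes.}
There is a \emph{cell} $(i,j)$ for all $1\le i\le j\le h$. Number the cells $0,\dots,m-1$. The \emph{nodes} of cell $(i,j)$ are the triples $(v,u,v')$ of vertices with $u=v$ if $i=j$, and with $\{u,v\}\in E(H)$ if $i<j$. A choice of one node $(v_{ij},u_{ij},v'_{ij})$ per cell is \emph{monotone} if for all $i<j$
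\begin{equation}\label{eq:mono}
(\nu v'_{ij}+u_{ij})-(\nu v_{i,j-1}+u_{i,j-1})\ge0\qquad\text{and}\qquad v_{i+1,j}-v_{ij}\ge0 .
\end{equation}
Its \emph{slack} is the sum of all left-hand sides in~\eqref{eq:mono}. By collecting the terms of each cell, we write the slack as a sum $\sum_p\delta(p)$ over the chosen nodes, with $|\delta(p)|\le2\nu^2$.

In a monotone choice with slack $0$, all of~\eqref{eq:mono} is tight. Then $u_{ij}=u_{ii}=v_{ii}$ and $v_{ij}=v_{jj}$, so the $v_{ii}$ form a clique of size $h$. Conversely, a clique $z_1,\dots,z_h$ gives such a choice, namely $(z_j,z_i,z_{j-1})$ in cell $(i,j)$, with $z_0$ arbitrary.

Put $A=2m\nu^2+1$ and $B=m+1$. A node $p$ of cell number $e$ has \emph{weight} $\omega(p)=A(B^m+B^e)+\delta(p)$. Let $\Omega=A(mB^m+\sum_{e<m}B^e)$. We claim that a set $S$ of nodes has weight $\Omega$ if and only if it has one node per cell and slack $0$. The ``if'' part is clear. For the converse, each weight is at least $AB^m$, and $\Omega<(m+1)AB^m$. So $|S|\le m$. Then $\sum_{p\in S}\delta(p)$ is a multiple of $A$ of absolute value less than $A$, and hence $0$. Dividing by $A$ and comparing digits in base $B$ proves the claim.

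\myparagraph{The items.}
For colors $1,2,3$, red items score $2,1,0$ and blue items score $0,1,2$. Cell $(i,j)$ belongs to layer $r=j-i+1$. Let $\lambda_1=\lambda_2=1$, and let $\lambda_3$ be one more than the total weight of all nodes. Indices of $\lambda$, and of $T$ and $\Omega$ below, are read modulo $3$. A node $p=(v,u,v')$ of cell $(i,j)$ consists of $\lambda_r\omega(p)$ \emph{positive} and equally many \emph{negative} items. Positive items are blue if $r\equiv0$ and red otherwise; negative items have the other class. The keys of an item $x$ of $p$ are the lexicographically ordered sequences
\[
x^-=(i,v',u,\infty),\qquad x^0=(i,v,u,v',\beta),\qquad x^+=(i-1,v,\infty,u,v',1-\beta),
\]
where $\beta=1$ if $x$ is positive and $\beta=0$ otherwise. Add the pins, blue for $r\equiv 0$ and red otherwise. Then~\eqref{eq:pin} holds. By Lemma~\ref{lem:layer}(i), the clashes among active and idle items are exactly those between
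\begin{compactenum}[(a)]
\item an active positive item and an idle negative item of the same node, and
\item active items of a node in cell $(i,j)$ and of a node in cell $(i,j-1)$ or $(i+1,j)$ that violate the corresponding inequality of~\eqref{eq:mono}.
\end{compactenum}

\myparagraph{The quotas.}
For a set $S$ of nodes, let $\chi_S$ make the pins and the nodes of $S$ active, and all other nodes idle. Let $T_c$ be the weight of all nodes in layers $r\equiv c$, and let $\Omega_c$ be the weight of those among them that are in $S$. Under $\chi_S$, each class has $\lambda_c\Omega_c+\lambda_{c-1}(T_{c-1}-\Omega_{c-1})$ ordinary items of color $c$. Thus the triple $(\Omega_1,\Omega_2,\Omega_3)$ determines quotas. Conversely, these quotas determine $\lambda_3\Omega_3-\Omega_2$ and $\Omega_2-\Omega_1$. Since $0\le\Omega_2<\lambda_3$, they determine the triple. We apply Lemma~\ref{lem:quota} to the quotas of every integer triple with $0\le\Omega_c\le T_c$ and $\Omega_1+\Omega_2+\Omega_3=\Omega$. All these quotas have total score $P+N$, where $N$ is the number of ordinary items.

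\myparagraph{Correctness.}
A clique yields a monotone choice $S$ of weight $\Omega$. Then $\chi_S$ has no clash and meets one of our quotas.

Conversely, let $\chi$ have no clash and meet one of our quotas. By Lemma~\ref{lem:pin}, no ordinary item is wrong, the pins score at most $P$, and so the ordinary items score at least $N$. Consider a node with $2w$ items, of which $\pi$ positive and $\mu$ negative ones are active. It scores $2w+g(\pi-\mu)$, where $g=2$ if $r\equiv0$ and $g=1$ otherwise. By~(a), $\pi=0$ or $\mu=w$. So the node scores at most $2w$, with equality only if it is entirely idle or entirely active.

Hence equality holds for every node, and the pins score exactly $P$. No pin item gains anything in the proof of Lemma~\ref{lem:pin}, and none is wrong if $r\not\equiv 1$, so by~\eqref{eq:pin} all of them are active. Thus $\chi=\chi_S$ for some $S$. By the quotas, $S$ has weight $\Omega$, so it is a choice with slack $0$. By~(b) it is monotone. So $H$ has a clique of size $h$.
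\end{proof}

\subsection{Four lists against two, and roommates with three lists}

Two active items of the same layer never clash. We now simulate such a clash, either by a fourth list or by the fact that a roommate may clash with its partner. This gives NP-hardness.

\begin{theorem}\label{thm:npfew}
ESM on $(4,2)$-profiles and ESR on $3$-profiles are NP-complete.
\end{theorem}
\begin{proof}
We reduce from \textsc{Independent Set} on planar graphs $H$ of maximum degree three~\cite{GJ77}. Such a graph can be drawn in polynomial time in a grid of polynomial size, with grid points as vertices and internally disjoint grid paths as edges~\cite{Valiant}. Take a drawing with positive coordinates and scale it by $6$. Let $m=|E(H)|$.

\myparagraph{The items.}
Each grid point $(a,b)$ of the drawing becomes an item in layer $a+b$ at \emph{position} $10(a-b)$. An item $x$ at position $p$ has keys $x^0=p$ and $x^-=x^+=p-11$. By Lemma~\ref{lem:layer}(i), two active or idle items clash exactly if both are active and they are \emph{adjacent}, meaning that their layers are consecutive and their positions differ by less than $11$. So far, this is adjacency in the grid.

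On each edge $e$ of $H$, choose a point in a layer $r\equiv0$ that has distance at least $2$ from $(6\mathbb{Z})^2$. Let $p$ be its position. Of the eight surrounding grid points, only its two neighbors on the edge are in the drawing. They have positions $p-10$ and $p+10$. Replace the point by a \emph{link}, which consists of
\begin{compactitem}[--]
\item items $y_e$ and $y'_e$ in layer $r$, at positions $p-2$ and $p+2$, and
\item an item $x_e$ in layer $r-1$, at position $p-9.5$ for marriage and at position $p$ for roommates. As an exception, its key $x_e^-$ exceeds all positions, so that it has no adjacent item in layer $r-2$.
\end{compactitem}
Item $y_e$ is adjacent to one of the two former neighbors, and $y'_e$ to the other. For marriage, $x_e$ is adjacent only to $y_e$. For roommates, it is adjacent only to $y_e$ and $y'_e$.

Let $G$ be the adjacency graph on the items other than the $x_e$, with all edges $\{y_e,y'_e\}$ added. It arises from $H$ by replacing each edge with a path of odd length. Hence its independence number is $\alpha(G)=\alpha(H)+(|V(G)|-|V(H)|)/2$~\cite{Poljak}, and it is NP-hard to decide whether $\alpha(G)\ge T$ for a given $T\le |V(G)|$.

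\myparagraph{Padding.}
Add $m$ isolated links, and let $g$ be the resulting number of vertices. Then add $g$ isolated edges between layers $1$ and $2$, and $g$ isolated edges between layers $2$ and $3$. Place each new component at least $100$ positions away from all other items. The new graph $G'$ has $2m$ links, and $\alpha(G)\ge T$ if and only if $\alpha(G')\ge T'$, where $T'=T+m+2g$.

If $\alpha(G)\ge T$, then $G'$ has a \emph{normal} independent set. By this we mean one that contains exactly $m$ of the items $y_e$ and has exactly $g$, $T+m$, and $g$ vertices in the layers $r\equiv1$, $r\equiv2$, and $r\equiv0$. Indeed, start with $T$ independent vertices of $G$. Add $y_e$ or $y'_e$ from each isolated link so as to meet the first condition. Then add one end of each isolated edge so as to reach $g$ vertices for $r\equiv1$ and for $r\equiv0$.

\myparagraph{Scores and quotas.}
Add the pins. The items $x_e$ and all items in layers $r\equiv1$ are red, and all other items are blue. For colors $1,2,3,4$, red items score $2,1,0,1$ and blue items score $0,2,1,0$. Color $4$ exists only for marriage. Condition~\eqref{eq:pin} holds.

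For a normal set $S$, let $\chi_S$ make $S$ and the pins active and the other vertices of $G'$ idle. It makes each $x_e$ active, except that for marriage $x_e$ gets color $4$ if $y_e\in S$. The resulting quotas $q_{\gamma,c}$ depend only on the numbers in the definition of a normal set, so we can compute them without knowing $S$.

Compared with being idle, a vertex of $G'$ gains $1$ when active and at most $0$ with color $4$. An item $x_e$ gains $1$ when active or with color $4$. So the total score $\Sigma$ of the quotas is $P+T'+2m$ plus the score of the ordinary items when all are idle. We claim that $\alpha(G')\ge T'$ whenever some coloring satisfies the following:
\begin{compactenum}[(a)]
\item its total score is $\Sigma$, and each item clashes with at most one other;
\item no two active vertices of $G'$ clash;
\item if $y_e$ and $y'_e$ are both active, then $x_e$ neither is active nor has color $4$.
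\end{compactenum}
Indeed, by (a) and Lemma~\ref{lem:pin}, at least $T'+2m$ ordinary items gain $1$. Take the active vertices of $G'$, and drop $y'_e$ whenever $y_e$ is active too. By~(b) the result is independent. By~(c), each of the $2m$ links has at most one gaining item that is not in the result. So the result has at least $T'$ vertices.

\myparagraph{Marriage.}
List $4$ starts with the pairs $y'_e\succ x_e$, sorted by decreasing layer and, within a layer, by increasing position. All other items follow. We apply Lemma~\ref{lem:quota}.

An active $x_e$ clashes with an active $y_e$. An $x_e$ of color $4$ clashes with an active $y'_e$, since $x_e^+<(y'_e)^0$. Hence a coloring without clashes that meets the quotas satisfies (a)--(c).

Conversely, let $S$ be normal. Under $\chi_S$, no two active or idle items clash. Suppose that $x_e$ has color $4$ and that $u$, of another color, precedes it in list $4$. We check that $u$ also precedes $x_e$ in the list of the color of $u$. If $u$ belongs to a link in a higher layer, or if $u$ is an idle item $y'_f$, then $u$ lies in a segment of higher index. This covers $u=y'_e$, because $y_e\in S$. Otherwise $u$ lies in the same segment as $x_e$ and belongs to a link of the same layer with a smaller value of $p$. These values differ by at least $40$, since diagonal neighbors of a chosen point are not in the drawing. So $u$ has the smaller key. Thus $\chi_S$ has no clash.

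\myparagraph{Roommates.}
The red items become agents of type $3$, and the blue items become agents of type $2$. Add two sets $D_3$ and $D_2$ of agents. For each $c\in[3]$, set $D_3$ has $q_{\red,c}$ agents of type~$c$, and $D_2$ has $q_{\blue,c}$ agents of type $c$. Extend the three lists on the set $X$ of items to
\[
1\colon X\succ D_2\succ D_3,\qquad 2\colon D_2\succ X\succ D_3,\qquad 3\colon D_3\succ X\succ D_2 .
\]

Let $S$ be normal. Extend $\chi_S$ by giving color $i$ to all of $D_i$. The count matrix is the sum of the count matrix of $X$ and its transpose, so it is symmetric with even diagonal. No agent of $D_2\cup D_3$ clashes. The only clashes are between an $x_e$ and the member of $\{y_e,y'_e\}\cap S$, if there is one. These pairs are disjoint. They are compatible, since $x_e$ has type $3$ and color $2$ while the other agent has type $2$ and color $3$. Observation~\ref{obs:color} yields an exchange-stable matching.

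Conversely, consider the coloring induced by an exchange-stable matching. Each agent clashes at most with its partner. Put $q_c=q_{\red,c}+q_{\blue,c}$; because of the pins, $q_c\ge1$. Each color occurs as often as the corresponding type. So colors $1,2,3$ occur $q_1$, $|D_2|+q_2$, and $|D_3|+q_3$ times. If an agent of $D_3$ did not have color $3$, then at least two agents outside $D_3$ would have color $3$, and it would clash with both. So all of $D_3$ has color $3$. If an agent of $D_2$ did not have color $2$, it would now clash with two items of color $2$. So all of $D_2$ has color $2$.

It follows that exactly $q_c$ items have color $c$. By the symmetry of the count matrix, the number of red items of color $1$ equals the number of agents of type $1$ and color $3$, which is $q_{\red,1}$. The total score of the items is therefore $3q_{\red,1}-q_1+q_2+|D_2|=\Sigma$, and (a) holds. Two items that clash are partners of different colors, so one of them is red with color $2$. An active red vertex of $G'$ has color $1$, so (b) holds. Finally, (c) holds because $x_e$ cannot clash with both $y_e$ and $y'_e$. Hence $\alpha(G')\ge T'$.
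\end{proof}

\section{Conclusion}

None of the preference domains that we considered makes coalitional exchange-stable marriage tractable, and neither does their intersection. Bounding the number of lists on both sides does, and the exponent of the running time is then proportional to the product of the two bounds.

Table~\ref{tab} separates the polynomial-time cases from the others, but one entry rests on the assumption $\mathrm{FPT}\ne\mathrm{W[1]}$ rather than $\mathrm{P}\ne\mathrm{NP}$. The weights in the proof of Theorem~\ref{thm:three} grow exponentially with the number of cells. We do not know whether ESM on $(3,2)$- or $(3,3)$-profiles is NP-hard.

\begin{thebibliography}{99}\small
\bibitem{AS} A.~Abdulkadiro\u{g}lu and T.~S\"onmez. Random serial dictatorship and the core from random endowments in house allocation problems. \emph{Econometrica}, 66(3), 1998.
\bibitem{Abizada} A.~Abizada. Exchange-stability in roommate problems. \emph{Review of Economic Design}, 23, 2019.
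\bibitem{Alcalde} J.~Alcalde. Exchange-proofness or divorce-proofness? Stability in one-sided matching markets. \emph{Economic Design}, 1, 1995.
\bibitem{BCFN} R.~Bredereck, J.~Chen, U.~P. Finnendahl, and R.~Niedermeier. Stable roommates with narcissistic, single-peaked, and single-crossing preferences. \emph{Autonomous Agents and Multi-Agent Systems}, 34, 2020.
\bibitem{CM} K.~Cechl\'arov\'a and D.~F. Manlove. The exchange-stable marriage problem. \emph{Discrete Applied Mathematics}, 152, 2005.
\bibitem{CCJS} J.~Chen, A.~Chmurovic, F.~Jogl, and M.~Sorge. On (coalitional) exchange-stable matching. In \emph{Proc.\ SAGT}, 2021. Full version: arXiv:2105.05725.
\bibitem{Cygan} M.~Cygan, F.~V. Fomin, \L.~Kowalik, D.~Lokshtanov, D.~Marx, M.~Pilipczuk, M.~Pilipczuk, and S.~Saurabh. \emph{Parameterized Algorithms}. Springer, 2015.
\bibitem{DBCM} A.~Damamme, A.~Beynier, Y.~Chevaleyre, and N.~Maudet. The power of swap deals in distributed resource allocation. In \emph{Proc.\ AAMAS}, 2015.
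\bibitem{ELP} E.~Elkind, M.~Lackner, and D.~Peters. Preference restrictions in computational social choice: A survey. arXiv:2205.09092, 2022.
\bibitem{FG} M.~Flammini and H.~Gilbert. Parameterized complexity of manipulating sequential allocation. arXiv:1909.08920, 2019.
\bibitem{GJ77} M.~R. Garey and D.~S. Johnson. The rectilinear Steiner tree problem is NP-complete. \emph{SIAM Journal on Applied Mathematics}, 32(4), 1977.
\bibitem{GJ79} M.~R. Garey and D.~S. Johnson. \emph{Computers and Intractability}. Freeman, 1979.
\bibitem{IPZ} R.~Impagliazzo, R.~Paturi, and F.~Zane. Which problems have strongly exponential complexity? \emph{Journal of Computer and System Sciences}, 63(4), 2001.
\bibitem{IMS} R.~W. Irving, D.~F. Manlove, and S.~Scott. The stable marriage problem with master preference lists. \emph{Discrete Applied Mathematics}, 156(15), 2008.
\bibitem{Mandal} P.~Mandal. Efficient reallocation of indivisible resources: Pair-efficiency versus Pareto-efficiency. Preprint, 2025.
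\bibitem{MR} K.~Meeks and B.~Rastegari. Solving hard stable matching problems involving groups of similar agents. \emph{Theoretical Computer Science}, 844, 2020.
\bibitem{Poljak} S.~Poljak. A note on stable sets and colorings of graphs. \emph{Commentationes Mathematicae Universitatis Carolinae}, 15(2), 1974.
\bibitem{Tovey} C.~A. Tovey. A simplified NP-complete satisfiability problem. \emph{Discrete Applied Mathematics}, 8(1), 1984.
\bibitem{Valiant} L.~G. Valiant. Universality considerations in VLSI circuits. \emph{IEEE Transactions on Computers}, 30(2), 1981.
\bibitem{XL} M.~Xiao and J.~Ling. Algorithms for manipulating sequential allocation. arXiv:1909.06747, 2019.
\end{thebibliography}

\end{document}
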